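\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\dom}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\form}{[\,\cdot\,,\cdot\,]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of analyticity and the Riesz basis property
for damped vibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operator matrix $\cA$ which governs the equation
$\ddot z+A_0z+D\dot z=0$. Jacob, Trunk and Winklmeier gave conditions under
which $\cA$ generates an analytic semigroup and has a Riesz basis of
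eigenvectors and finitely many associated vectors. We prove both theorems,
under slightly weaker hypotheses, without the spectral theory of operators in
Krein spaces or of operator pencils. The basis is obtained from a form which
makes $\cA^{-1}$ symmetric and is positive up to a compact term. Splitting off
finitely many dimensions leaves a self-adjoint operator in a Hilbert space.
\end{abstract}

\section{Introduction}

The deflection $u$ of a vibrating beam with internal friction obeys
\begin{equation}\label{beam}
 u_{tt}+\bigl(Eu_{rr}+C_d\,u_{rrt}\bigr)_{rr}=0,\qquad 0<r<1,\quad t>0.
\end{equation}
Once boundary conditions are fixed, this is a special case of
\begin{equation}\label{sys}
 \ddot z(t)+A_0z(t)+D\dot z(t)=0
\end{equation}
in a Hilbert space $H$. Here $A_0$ is uniformly positive, and the damping $D$
is non-negative and may be as strong as $A_0$. The pair $(z,\dot z)$ evolves in
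the energy space $\dom(A_0^{1/2})\times H$ under the contraction semigroup
generated by
\[
 \cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix}.
\]

Analyticity of this semigroup for damping comparable to a power of $A_0$ was
studied in \cite{CR,CT}. Lancaster and Shkalikov \cite{LS} obtained analyticity
and a Riesz basis when $D$ is a relatively compact perturbation of a multiple
of $A_0$. Jacob, Trunk and Winklmeier \cite{JTW} went further and assumed only
that $A_0^{-1}$ is compact and $0\notin\sess(A_0^{-1}D)$. Their two main results
are that the semigroup is then analytic \cite[Theorem~4.1]{JTW}, and that there
is a Riesz basis of eigenvectors and finitely many associated vectors if
$\sess(A_0^{-1}D)$ is countable and one of three further conditions holds
\cite[Theorem~5.1]{JTW}.

The proofs in \cite{JTW} regard $\cA$ as a self-adjoint operator in the Krein
space defined by $J=\operatorname{diag}(I,-I)$. They use spectral points of type
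$\pi_\pm$, local definitizability, the spectral function of a definitizable
operator, a criterion for regular critical points and the theory of hyperbolic
pencils. A second route to the basis, indicated in \cite[Remark~5.4]{JTW}, rests
on a general basis theorem for operators of class $(\mathbf H)$ in \cite{AI}.

We prove both results in full (Theorems~\ref{analytic} and~\ref{riesz}) using
none of these tools. For the basis, the idea is to pass to $T=-\cA^{-1}$ and to
replace $J$ by
\[
 G=J(T-s),\qquad 0<s<\min\sess(A_0^{-1}D).
\]
The operator $T$ is symmetric for the form given by $G$, and one reads off from
the matrix of $G$ that it is uniformly positive up to a compact term. Unless
such a form is positive, $T$ has a non-positive eigenvector. We split these
eigenvectors off one after another. The process stops after finitely many
steps, and the ordinary spectral theorem applies to what is left. The same
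argument covers all three conditions of \cite{JTW}.

The ingredients have predecessors. Operators whose form in a Krein space is
uniformly positive up to finitely many dimensions were studied by \'Curgus and
Najman \cite{CN}. For the present matrix, and invertible $A_0^{-1}D$, Jacob,
Langer and Trunk \cite[Section~3]{JLT} recently showed that the unbounded form
of $J(\cA-c)$ has finitely many negative squares when $c$ lies to the left of
the essential spectrum. They derive bounds for the non-real spectrum and the
Jordan chains, and refer to \cite{JTW} for Riesz bases. Our $G$ is the bounded
operator $-sJ(\cA-c)\cA^{-1}$ with $c=-1/s$. Lemma~\ref{eigen} is the one-vector
case of Pontryagin's invariant subspace theorem \cite{P}, and the use of finite
sections to prove such results is known, for instance from Lomonosov's proof
(see \cite{KST}). Theorem~\ref{split} is a variant of the basis criteria for
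Pontryagin spaces in \cite{AI} and \cite[Theorem~10.2]{S}. We prove both
directly. For analyticity we use the known numerical range method of
\cite{M} and \cite[Section~3]{JTTV}, adding only the observation that
$0\notin\sess(A_0^{-1}D)$ gives the required coercivity. What this note
contributes is the reduction by means of $G$ and the short, complete proof which
results from it. The classification of spectral points in
\cite[Theorem~4.2]{JTW}, a step in the original proofs, is not needed and is not
reproved.

Section~2 contains the two abstract statements, and Section~3 introduces $\cA$.
Analyticity is proved in Section~4 and the basis property in Section~5. In
Section~6 we return to the beam.

\section{Operators in spaces with an indefinite form}

All spaces are complex. For a bounded operator $T$, the essential spectrum
$\sess(T)$ consists of those $t$ for which $T-t$ is not Fredholm. A \emph{normal
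eigenvalue} is an isolated point of $\sigma(T)$ whose Riesz projection has
finite rank.

Let $X$ be a separable Hilbert space. We call a Hermitian form
$[x,y]=\la Gx,y\ra$ \emph{essentially positive} if $G$ is the sum of a bounded
uniformly positive operator and a compact self-adjoint operator. The form may be
degenerate. Its restriction to a closed subspace is again essentially positive,
as one sees by compressing $G$. A bounded operator $T$ is \emph{symmetric} for
the form if $[Tx,y]=[x,Ty]$ for all $x,y\in X$.

Using the uniformly positive summand to define an equivalent inner product, we
may assume that $G=I+K$ with $K$ compact and self-adjoint. Then $X$ has an
orthonormal basis $(e_k)$ such that
\begin{equation}\label{diag}
 Ge_k=g_ke_k,\qquad g_k\in\R,\qquad g_k\to1\ \text{ if }\dim X=\infty.
\end{equation}
Let $\kappa(X)$ be the largest dimension of a subspace on which $[x,x]\le0$.
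Such a subspace meets the closed span of $\{e_k: g_k>0\}$ only in $0$. Hence
$\kappa(X)$ is finite.

\begin{lem}\label{eigen}
Let $T$ be bounded and symmetric for an essentially positive form on $X$. Then
either the form is an inner product equivalent to that of $X$, or $T$ has an
eigenvector $x$ with $[x,x]\le0$.
\end{lem}

\begin{proof}
If all $g_k$ in \eqref{diag} are positive, the first alternative holds. So let
$g_1\le0$.

Suppose first that $\dim X<\infty$, and take any eigenvector $v$. If $[v,v]>0$,
then $X=\C v\dotplus Y$ with $Y=\{y:[y,v]=0\}$. The space $Y$ is invariant under
$T$, and the form is not positive definite on it. Induction on the dimension
gives the required eigenvector.

Now let $\dim X=\infty$, and let $P_n$ be the orthogonal projection onto the span
$X_n$ of $e_1,\dots,e_n$. Since $P_n$ commutes with $G$, the operator
$P_nT|_{X_n}$ is symmetric for the form. By the finite-dimensional case there
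are $x_n\in X_n$ and $t_n\in\C$ with
\[
 P_nTx_n=t_nx_n,\qquad \|x_n\|=1,\qquad [x_n,x_n]=1+\la Kx_n,x_n\ra\le0 .
\]
As $|t_n|\le\|T\|$, along a subsequence $t_n\to t$ and $x_n\to x$ weakly, where
$\|x\|\le1$. Compactness of $K$ gives $\la Kx,x\ra\le-1$. Thus $x\ne0$ and
$[x,x]\le0$. Finally, $\la Tx_n,e_k\ra=t_n\la x_n,e_k\ra$ for $n\ge k$, and in
the limit $Tx=tx$.
\end{proof}

\begin{thm}\label{split}
Let $T$ be bounded and symmetric for an essentially positive form on $X$.
Suppose that for some set $\Sigma\subset\R$
\begin{enumerate}
\item[\rm(i)] every point of $\sigma(T)\setminus\Sigma$ is a normal eigenvalue;
\item[\rm(ii)] the form is non-degenerate on $\ker(T-t)$ for every $t\in\Sigma$.
\end{enumerate}
Then $X=F\dotplus Y$ with closed $T$-invariant subspaces $F$ and $Y$, where
$\dim F<\infty$ and the form is an equivalent inner product on $Y$.
\end{thm}

\begin{proof}
We use induction on $\kappa(X)$. In the first alternative of Lemma~\ref{eigen},
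take $F=\{0\}$. Otherwise there is $x\ne0$ with $Tx=tx$ and $[x,x]\le0$. We claim
that $X=F_1\dotplus Y_1$ with closed invariant subspaces such that
$\dim F_1<\infty$, $[F_1,Y_1]=\{0\}$, and $F_1$ contains a vector $f\ne0$ with
$[f,f]\le0$.

If $t\notin\Sigma$, then also $\bar t\notin\Sigma$. Let $F_1$ and $Y_1$ be the
range and the kernel of the Riesz projection for $\{t,\bar t\}\cap\sigma(T)$, and
put $f=x$. By (i), $m=\dim F_1$ is finite. The symmetric operator
$Q=(T-t)^m(T-\bar t)^m$ vanishes on $F_1$ and maps $Y_1$ onto itself. Hence
$[F_1,Y_1]=[F_1,QY_1]=[QF_1,Y_1]=\{0\}$.

If $t\in\Sigma$, then $\ker(T-t)$ contains a vector $f$ with $[f,f]<0$. Otherwise
the form would be non-negative on this kernel with $[x,x]=0$, and the
Cauchy--Schwarz inequality would contradict (ii). Take $F_1=\C f$ and
$Y_1=\{y:[y,f]=0\}$. This proves the claim.

Adjoining $f$ to a non-positive subspace of $Y_1$ gives a larger non-positive
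subspace of $X$, so $\kappa(Y_1)<\kappa(X)$. Since $T=T|_{F_1}\oplus T|_{Y_1}$,
condition (i) passes to $T|_{Y_1}$. So does (ii), because each eigenspace of $T$
is the $\form$-orthogonal sum of its parts in $F_1$ and $Y_1$. Apply the
induction hypothesis to $Y_1$ and add $F_1$ to the finite-dimensional summand.
\end{proof}

\section{Framework and preliminaries}

The standing assumptions are those of \cite{JTW}.

\medskip\noindent
{\bf (A1)} $A_0$ is self-adjoint and uniformly positive in an
infinite-dimensional Hilbert space $H$. We write $V=\dom(A_0^{1/2})$, with
$\la x,y\ra_V=\la A_0^{1/2}x,A_0^{1/2}y\ra$, and $V^*$ for its dual with pivot
space $H$. These are the spaces $H_{\pm1/2}$ of \cite{JTW}. The operator $A_0$
extends to an isomorphism $V\to V^*$.

\medskip\noindent
{\bf (A2)} $D:V\to V^*$ is bounded and $\la Dy,y\ra\ge0$ for $y\in V$.

\medskip\noindent
Thus $B=A_0^{-1}D$ is a bounded non-negative operator in $V$, with
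$\la By,w\ra_V=\la Dy,w\ra$. In $\cH=V\times H$ we define
\[
 \cA(x,y)=(y,-A_0x-Dy),\qquad
 \dom(\cA)=\{(x,y)\in V\times V: A_0x+Dy\in H\}.
\]
Let $j:V\to H$ be the embedding. Its adjoint is $j^*=A_0^{-1}:H\to V$. Solving
the equation $\cA u=-z$ shows that $\cA$ is boundedly invertible, with
\begin{equation}\label{T}
 T:=-\cA^{-1}=\begin{bmatrix}B&j^*\\-j&0\end{bmatrix},\qquad
 JT=\begin{bmatrix}B&j^*\\j&0\end{bmatrix},\qquad
 J=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
\end{equation}
So $JT$ is self-adjoint, and consequently $J\cA$ is symmetric. For
$z=(x,y)\in\dom(\cA)$ we have
\begin{equation}\label{numrange}
 \la\cA z,z\ra=\la y,x\ra_V-\la x,y\ra_V-\la By,y\ra_V .
\end{equation}
Hence $\cA$ is dissipative. As $0\in\rho(\cA)$, the operator $-\cA$ is
m-accretive, and $\cA$ generates a contraction semigroup by the Lumer--Phillips
theorem.

\section{Analyticity}

The following is \cite[Theorem~4.1]{JTW}, without the assumption that $A_0^{-1}$
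is compact.

\begin{thm}\label{analytic}
If $0\notin\sess(B)$, then $\cA$ generates an analytic semigroup of angle $\pi/2$
on $\cH$.
\end{thm}

\begin{proof}
By hypothesis, $\ker B$ is finite-dimensional and $B$ is uniformly positive on
its orthogonal complement in $V$. Write $y\in V$ accordingly as $y_0+y_1$. The
norms of $V$ and $H$ are equivalent on $\ker B$, so with constants independent of
$y$,
\[
 \|y_1\|_V^2\le C_1\la By,y\ra_V,\qquad
 \|y_0\|_V\le C_2\|y-y_1\|\le C_3\bigl(\|y\|+\|y_1\|_V\bigr).
\]
Hence $\|y\|_V^2\le M\bigl(\la By,y\ra_V+\|y\|^2\bigr)$ for some $M>0$. For a unit
vector $z=(x,y)\in\dom(\cA)$ and $w=\la\cA z,z\ra$, formula \eqref{numrange} now
gives, for every $\varepsilon>0$,
\[
 |\im w|\le2\|y\|_V\le2\sqrt{M(1-\re w)}\le\varepsilon(\omega-\re w),
 \qquad\omega=1+M/\varepsilon^2 .
\]
So the m-accretive operator $\omega-\cA$ has its numerical range in the sector
$|\arg w|\le\theta$, where $\theta=\arctan\varepsilon$. The negative of such an
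operator generates a semigroup which is analytic for $|\arg\tau|<\pi/2-\theta$
\cite[Theorem~IX.1.24]{K}. Multiply this semigroup by $e^{\omega\tau}$ and let
$\varepsilon\to0$.
\end{proof}

\section{Expansion in eigenvectors}

A \emph{Riesz basis} is a system which is an orthonormal basis for some
equivalent inner product. The next theorem contains \cite[Theorem~5.1]{JTW}.
There the strong damping condition (a), familiar from Krein and Langer \cite{KL},
is required with a uniform margin $\delta>0$; note that
$\la A_0^{-1}f,f\ra_V=\|f\|^2$. Condition (b) is stated there in terms of
$\mu=-t$.

\begin{thm}\label{riesz}
Let $A_0^{-1}$ be compact in $H$, and let $\sess(B)$ be countable with
$0\notin\sess(B)$. Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\la Bf,f\ra_V^2>4\|f\|^2$ whenever $\|f\|_V=1$.
\item[\rm(b)] For every $t\in\sess(B)$ the form $t^2\la y,w\ra_V-\la y,w\ra$ is
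non-degenerate on the space, possibly trivial, of all $y$ with
$(y,-y/t)\in\ker(\cA+1/t)$.
\item[\rm(c)] $\|A_0^{-1/2}\|<\min\sess(B)$.
\end{enumerate}
Then:
\begin{enumerate}
\item Some closed subspace of finite codimension in $\cH$ has a Riesz basis of
eigenvectors of $\cA$.
\item $\cH$ has a Riesz basis of eigenvectors and finitely many associated
vectors of $\cA$.
\item In case {\rm(a)}, the spectrum of $\cA$ is real, $\cA$ has no associated
vectors, and $\cH$ has a Riesz basis of eigenvectors of $\cA$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to {\rm(b)}.}
The eigenvectors of $\cA$ for an eigenvalue $\lambda$ have the form
$z=(y,\lambda y)$, and $\ker(\cA+1/t)=\ker(T-t)$. So (b) says that
$\la J\cdot,\cdot\ra$ is non-degenerate on $\ker(T-t)$ for $t\in\sess(B)$.

Take an eigenvector with $\|y\|_V=1$, and put $b=\la By,y\ra_V$ and $c=\|y\|^2$.
Pairing the equation $A_0y+\lambda Dy+\lambda^2y=0$ with $y$, we find
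\[
 1+b\lambda+c\lambda^2=0,\qquad\text{while}\qquad\la Jz,z\ra=1-c|\lambda|^2 .
\]
Under (c), $c\le\|A_0^{-1/2}\|^2<t^2$ for $t\in\sess(B)$, so $\la Jz,z\ra>0$ when
$\lambda=-1/t$. Under (a), $b^2>4c$, so every eigenvalue $\lambda$ is real and
\begin{equation}\label{nonneutral}
 \la Jz,z\ra^2=(1+c\lambda^2)^2-4c\lambda^2=\lambda^2(b^2-4c)>0 .
\end{equation}
In either case (b) holds.

\smallskip
\emph{Step 2: the form.}
Since $jj^*=A_0^{-1}$ is compact, $j$ is compact and $\cH$ is separable. Fix $s$
with $0<s<\min\sess(B)$ and put $[z,z']=\la Gz,z'\ra$, where by \eqref{T}
\[
 G=J(T-s)=\begin{bmatrix}B-s&0\\0&s\end{bmatrix}
          +\begin{bmatrix}0&j^*\\j&0\end{bmatrix}.
\]
The first matrix is uniformly positive up to an operator of finite rank, and the
second is compact. So the form is essentially positive. The operator $T$ is
symmetric for it, because $GT=T^*JT-sJT$ is self-adjoint.

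We check the hypotheses of Theorem~\ref{split} with $\Sigma=\sess(B)\cup\{0\}$.
The operator $T$ is a compact perturbation of $B\oplus0$, so $T-t$ is Fredholm
on the connected open set $\C\setminus\Sigma$, which meets $\rho(T)$. By the
analytic Fredholm theorem \cite[Theorem~XVII.2.1]{GGK}, every spectral point in
such a set is a normal eigenvalue. This gives (i), and it shows that $\sigma(T)$
is countable. For $t\in\sess(B)$ we have $[z,z']=(t-s)\la Jz,z'\ra$ on
$\ker(T-t)$, with $t\ne s$. Together with (b) and $\ker T=\{0\}$ this gives (ii).

\smallskip
\emph{Step 3: the basis.}
Let $\cH=F\dotplus Y$ be as in Theorem~\ref{split}. In the Hilbert space
$(Y,\form)$ the operator $T|_Y$ is self-adjoint and has countable spectrum. Its
spectral measure is therefore purely atomic, and $Y$ has an orthonormal basis of
eigenvectors of $T$. These are eigenvectors of $\cA$, which proves assertion~1.
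As $T$ is injective and $\dim F<\infty$, we have $TF=F$. So $F\subset\dom(\cA)$
and $\cA F=F$. Adjoining a Jordan basis of $\cA|_F$ proves assertion~2.

Finally, assume (a). The spectrum of $T|_Y$ is real, and so is that of $T|_F$ by
Step~1. Hence $\sigma(\cA)\subset\R$. If an eigenvector $z$ for $\lambda$ were of
the form $(\cA-\lambda)u$, then
$\la Jz,z\ra=\la u,J(\cA-\lambda)z\ra=0$, contrary to \eqref{nonneutral}. So there
are no associated vectors, and the Jordan basis of $F$ consists of eigenvectors.
\end{proof}

\begin{rem}
Countability of $\sess(B)$ served only to make the spectral measure atomic.
Without it, the proof still shows that $\cA$ is the direct sum of an operator in
a finite-dimensional space and an operator similar to a self-adjoint one. In
case (a), $\cA$ itself is similar to a self-adjoint operator.
\end{rem}

\section{Example: a beam with Kelvin--Voigt damping}

As in \cite[Section~6]{JTW}, consider \eqref{beam} for a beam pinned at $r=0$ and
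sliding at $r=1$. Let $E>0$ be constant, and let $C_d\in L^\infty(0,1)$ be real
with positive essential infimum. Then $H=L^2(0,1)$,
$V=\{z\in H^2(0,1): z(0)=z'(1)=0\}$, and
\[
 \la z,w\ra_V=E\int_0^1z''\,\overline{w''}\,dr,\qquad
 \la Dz,w\ra=\int_0^1C_d\,z''\,\overline{w''}\,dr .
\]
The operator $A_0$ has the orthogonal basis of eigenfunctions
$\sin\bigl((k+\frac12)\pi r\bigr)$, $k\ge0$, with eigenvalues
$E(k+\frac12)^4\pi^4$. So $A_0^{-1}$ is compact and
$\|A_0^{-1/2}\|=4/(\pi^2\sqrt E)$. The unitary map $z\mapsto\sqrt E\,z''$ from $V$
onto $H$ turns $B$ into multiplication by $C_d/E$. Thus
$\sigma(B)=\sess(B)=R/E$, where $R$ is the essential range of $C_d$. By
Theorem~\ref{analytic} the semigroup is analytic.

\begin{prop}
Let $R$ be countable. If $\min R>8\sqrt E/\pi^2$, then $\cA$ has real spectrum and
a Riesz basis of eigenvectors. If $-E/a$ is not an eigenvalue of $\cA$ for any
$a\in R$ with $a\le4\sqrt E/\pi^2$, then $\cA$ has a Riesz basis of eigenvectors
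and finitely many associated vectors.
\end{prop}

\begin{proof}
In the first case, for $\|f\|_V=1$ we have
$\la Bf,f\ra_V\ge\min R/E>2\|A_0^{-1/2}\|\ge2\|f\|$, which is (a). In the second
case, let $t=a/E$ with $a\in R$. Either $\ker(\cA+1/t)$ is trivial, or
$t>\|A_0^{-1/2}\|$ and the form in (b) is positive definite. So (b) holds.
\end{proof}

For finitely many values of $C_d$ this is \cite[Theorem~6.2]{JTW}, except that the
first threshold is printed there as $8/(\pi^2\sqrt E)$.

\end{document}
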